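# The optimal spectral bound for quasi-twisted codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral bound of Ezerman, Lampos, Ling, Özkaya and Tharnnukhroh estimates the minimum distance of a quasi-twisted code from its eigenspaces and from distance bounds for constacyclic codes. We determine the best bound $d^*$ that this information supports. It dominates the spectral bound, its improvements by Luo et al. and Özkaya, and the Jensen and Lally bounds. At fixed alphabet and index it is computable in polynomial time, and it can be of order $n^{1-\varepsilon}$ on codes of length $n$ for which all those bounds stay constant. Given an elementary estimate for generalized Hamming weights, it is asymptotically exact for random codes of large index, where the earlier bounds lose a factor of the order of the co-index or more.

## 1. Setting and known bounds

Let $\gcd(m,q)=1$, $\lambda\in\mathbb F_q^*$ and $n=m\ell$. Let $\mathbb F$ be the algebraic closure of $\mathbb F_q$, and let $\Omega\subset\mathbb F$ be the set of roots of $x^m-\lambda$. A *quasi-twisted* (QT) code of index $\ell$ is a subspace $C\subseteq\mathbb F_q^{m\times\ell}$ closed under the row shift
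$$(c_0,\dots,c_{m-1})\mapsto(\lambda c_{m-1},c_0,\dots,c_{m-2}).$$
It is *quasi-cyclic* if $\lambda=1$. We assume $C\ne0$ and do not require $\ell$ to be minimal. For a set $X$ of vectors, $d(X)$ is the least weight of a nonzero member, or $\infty$ if there is none.

For $\beta\in\Omega$ put $f_\beta=(1,\beta,\dots,\beta^{m-1})$. Let $U_\beta\subseteq\mathbb F^\ell$ be the span of $\{f_\beta c:c\in C\}$. Up to extension of scalars, $U_\beta$ is a constituent of $C$ and $U_\beta^\perp$ is the eigenspace of $\beta$. The Chinese remainder decomposition [1, §§II–III] gives
$$C=\{c\in\mathbb F_q^{m\times\ell}: f_\beta c\in U_\beta\text{ for all }\beta\in\Omega\},\qquad \dim C=\sum_\beta\dim U_\beta .$$
QT codes correspond bijectively to the families $(U_\beta)$ in which $U_\beta$ is defined over $\mathbb F_q(\beta)$ and Frobenius maps $U_\beta$ onto $U_{\beta^q}$.

For $P\subseteq\Omega$, let $D_P\subseteq\mathbb F^m$ be the constacyclic code with zero set $P$. Put $U_P=\sum_{\beta\in P}U_\beta$. The *eigencode* of $P$ is $\mathbb C_P=U_P\cap\mathbb F_q^\ell$. *Defining set bounds* are numbers $1\le d_P\le d(D_P)$ with $d_\Omega=\infty$, obtained for example from the BCH or Roos bound.

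**Spectral bounds.** Extending work of Semenov–Trifonov [2] and Zeh–Ling [3], the main theorem of [1] (Theorem 13) states
$$d(C)\ge\min\{d_P,\ d(\mathbb C_P)\}.\tag{1}$$
The strongest spectral bound I know of is due to Luo, Ezerman, Ling and Özkaya [4, Theorem 3] for quasi-cyclic codes, and to Özkaya [5] for QT codes:
$$d(C)\ge\min\Big\{d_{P_1},\ d_{P_2}d(\mathbb C_{P_1}),\ \dots,\ d_{P_s}d\Big(\bigcap_{i<s}\mathbb C_{P_i}\Big),\ d\Big(\bigcap_{i\le s}\mathbb C_{P_i}\Big)\Big\}.\tag{2}$$
Let $d_S$ be the maximum of the right side over all $s$ and all $P_1,\dots,P_s\subseteq\Omega$, using the exact values $d_P=d(D_P)$.

**Concatenation bounds.** In our notation, Jensen's bound [6] is
$$d_J=\min_{1\le N\le\ell}N\cdot d\big(D_{\{\beta\,:\,d(U_\beta)>N\}}\big).$$
Lally's bound [7, 1] is $d_L=d(\widehat C)\,d(B)$. Here $B\subseteq\mathbb F_q^\ell$ is spanned by the rows of all codewords. The code $\widehat C$ is the constacyclic code generated by the words $cv^T$, $c\in C$, where the entries of $v$ form a basis of $\mathbb F_{q^\ell}$ over $\mathbb F_q$.

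**Bounds with other input.** Jensen's argument bounds the weight of each column by the distance of a constacyclic code containing it; see [8, 9] for later work on the concatenated structure. No column-by-column estimate of this kind exceeds
$$d_{\rm col}=\min_{0\neq c\in C}\ \sum_{x\text{ a nonzero column of }c}d(\langle x\rangle),$$
where $\langle x\rangle$ is the constacyclic code generated by $x$. The recent block-support bound [10] for one-generator quasi-cyclic codes uses exact distances of quasi-cyclic codes of index up to $\ell-1$. For $\ell=2$ it is at most the sum of the distances of the two column projections.

## 2. Results

Write $d_r(D)$ for the least support size of an $r$-dimensional subcode of $D$ [11], with $d_r(D)=\infty$ if $r>\dim D$. A *profile* is a family of values $\delta_r(P)\in\mathbb N\cup\{\infty\}$, for $r\ge1$ and $P\subseteq\Omega$, such that

* **(P1)** $1\le\delta_r(P)\le d_r(D_P)$ and $\delta_1(\Omega)=\infty$;
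* **(P2)** $\delta_s(Q)\ge\delta_r(P)$ whenever $s\ge r+|P\setminus Q|$.

The maximum of two profiles is a profile. We use two kinds.

*Defining set profiles.* Any defining set bounds give the profile
$$\delta_r(Q)=\max\{d_P:|P\setminus Q|<r\}.\tag{3}$$
Condition (P1) holds because an $r$-dimensional subcode of $D_Q$ meets $D_P$ nontrivially when $|P\setminus Q|<r$. Condition (P2) follows from $|P'\setminus Q|\le|P'\setminus P|+|P\setminus Q|$. The *BCH profile* comes from $d_P=|P|+1$ for consecutive $P\neq\Omega$ and $d_P=1$ for all other $P\ne\Omega$.

*The window profile.* With $k=m-|P|$, put $\delta_r(P)=\lceil rm/k\rceil$ for $r\le k$, and $\infty$ otherwise. Any $k$ cyclically consecutive positions form an information set of $D_P$. Each of these $m$ windows therefore contains at least $r$ support positions of an $r$-dimensional subcode, which gives (P1). Condition (P2) follows from $(r+t)/(k+t)\ge r/k$ for $r\le k$.

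The new idea is to intersect the constituents with the row space of a codeword *before* adding them. For a subspace $W\subseteq\mathbb F_q^\ell$, let $\overline W$ be its $\mathbb F$-span. For a subspace $K\subsetneq W$, define
$$U_P^W=\sum_{\beta\in P}(U_\beta\cap\overline W),\qquad \rho(W,K,P)=\dim\overline W-\dim(\overline K+U_P^W),$$
$$\Delta(W,K)=\max\{\delta_{\rho(W,K,P)}(P):\ P\subseteq\Omega,\ \rho(W,K,P)\ge1\}.$$

**Definition.** A nonzero matrix $c\in\mathbb F_q^{m\times\ell}$ with row space $W$ is *admissible* if, for every subspace $K\subsetneq W$, at least $\Delta(W,K)$ rows of $c$ lie outside $K$. Let $d^*$ be the least weight of an admissible matrix.

To state optimality, consider an $m\times m$ matrix $H$ over $\mathbb F$ with rows $h_\beta$, $\beta\in\Omega$. Put
$$D_P(H)=\{x\in\mathbb F^m:h_\beta x=0\text{ for all }\beta\in P\},$$
$$C_H=\{c\in\mathbb F_q^{m\times\ell}:h_\beta c\in U_\beta\text{ for all }\beta\in\Omega\}.$$
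Say that $H$ *obeys* $\delta$ if $d_r(D_P(H))\ge\delta_r(P)$ for all $r$ and $P$. Such an $H$ is invertible, since $\delta_1(\Omega)=\infty$. The matrix with rows $f_\beta$ obeys $\delta$ and gives $C_H=C$.

**Theorem 1 (the bound and its optimality).** *For every profile $\delta$, a nonzero matrix is admissible if and only if it lies in $C_H$ for some $H$ obeying $\delta$. Hence*
$$d(C)\ \ge\ d^*=\min_{H\text{ obeys }\delta}d(C_H).$$

For the profile (3), $H$ obeys $\delta$ exactly when $d(D_P(H))\ge d_P$ for all $P$. So no argument can improve on $d^*$ if it uses the vectors $f_\beta$ only through the defining set bounds, whatever use it makes of the eigenspaces.

**Theorem 2 (explicit forms).**

**(a)** *Given $P_1,\dots,P_s\subseteq\Omega$, put $W_0=\mathbb F_q^\ell$ and*
$$S_i=U_{P_i}^{W_{i-1}},\qquad W_i=S_i\cap\mathbb F_q^\ell,$$
$$w_i=d(W_{i-1}\setminus W_i),\qquad e_i=\min_{\beta\in\Omega} d\big(U_{P_i\cup\{\beta\}}^{W_{i-1}}\setminus S_i\big).$$
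*Let $t_i=(\delta_1(P_i)-1)w_i+\max\{w_i,e_i\}$, read as $\infty$ if $w_i=\infty$. Then*
$$d^*\ge\min\{t_1,\dots,t_s,\ d(W_s)\}.$$

**(b)** *Let $b(W)$ be the least total weight of a basis of $W$, and let $k(W)=|\{\beta:U_\beta\cap\overline W\ne0\}|$. If $\delta$ is at least the window profile, then*
$$d^*\ge m\cdot\min\{b(W)/k(W):\ 1\le\dim W\le k(W)\}.$$

The case $s=1$ of (a) already sharpens (1) to
$$d(C)\ge\min\{d_P+e_P-1,\ d(\mathbb C_P)\},\qquad e_P=\min_\beta d\big((U_P+U_\beta)\setminus U_P\big)\ge1 .$$

**Corollary 3 (domination).** *With the profile (3), $d^*$ is at least every instance of (1) and (2) that uses the same defining set bounds. If $d_P=d(D_P)$ for all $P$, then $d^*\ge\max\{d_S,d_J,d_L\}$.*

Let $\operatorname{ent}_q$ be the $q$-ary entropy function. For $0<R<1$, let $\theta_R\in(0,1-1/q)$ be the Gilbert–Varshamov distance, defined by $\operatorname{ent}_q(\theta_R)=1-R$.

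**Theorem 4 (random codes).** *Fix $q$ and $R$. Let $\ell\to\infty$ with $m=o(\ell)$, where $m$ may be constant. Choose $C$ uniformly among the $\lambda$-QT codes whose constituents all have dimension $\lfloor R\ell\rfloor$. If $\delta$ is at least the window profile, then, in probability,*
$$d^*/n\to\theta_R\qquad\text{and}\qquad d^*/d(C)\to1 .$$
*In contrast, $d_J\le n/m$ always. If $m>1/R$, then $d_L\le d_S\le m$ with probability tending to $1$.*

**Theorem 5 (fixed index).** *Use the BCH profile.*

**(a)** *For fixed $q$ and $\ell$, $d^*$ is computable in time polynomial in $m$. The same holds for any profile that can be evaluated in polynomial time.*

**(b)** *For every $q$, $\ell\ge2$ and $m=q^r-1$ with $r\ge2\ell+4$, there is an explicit quasi-cyclic $[m\ell,m]_q$ code with*
$$d^*>q^{-\ell-2}m^{1-1/\ell},\qquad \max\{d_S,d_J,d_L,d_{\rm col}\}\le\ell^3 .$$

**(c)** *If $t\ge1$ and $m=3t+1$ divides $q-1$, there is an explicit quasi-cyclic $[2m,m]_q$ code of index $2$ with $d^*=d(C)=2t+2$.*

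*In (c), and in (b) with $\ell=2$, the bounds $d_S,d_J,d_L,d_{\rm col}$ and the block-support bound are all at most $4$.*

## 3. Proof of Theorem 1

**Words of $C_H$ are admissible.** Let $H$ obey $\delta$, and let $0\ne c\in C_H$ have row space $W$. Each $h_\beta c$ is a combination of rows of $c$, so $h_\beta c\in U_\beta\cap\overline W$.

Fix $K$ and $P$ with $\rho=\rho(W,K,P)\ge1$, and put
$$E=\{cv^T:v\in(\overline K+U_P^W)^\perp\}.$$
For $\beta\in P$ and such $v$ we have $h_\beta cv^T=0$, so $E\subseteq D_P(H)$. The kernel of $v\mapsto cv^T$ is $\overline W^\perp$, which lies in $(\overline K+U_P^W)^\perp$. Hence $\dim E=\rho$, and $E$ has at least $\delta_\rho(P)$ support positions. If a row of $c$ lies in $K$, then $E$ vanishes at its position. So at least $\delta_\rho(P)$ rows lie outside $K$.

**Admissible matrices lie in some $C_H$.** We use Rado's theorem [12] in Perfect's defect form [13]: for subspaces $M_\beta$ $(\beta\in P)$ of a finite-dimensional vector space,
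$$\max_{x_\beta\in M_\beta}\dim\operatorname{span}\{x_\beta:\beta\in P\}=\min_{Q\subseteq P}\Big(\dim\sum_{\beta\in Q}M_\beta+|P\setminus Q|\Big).\tag{4}$$

Let $c$ be admissible with row space $W$. Put
$$L_\beta=\{h\in\mathbb F^m:hc\in U_\beta\},\qquad L_Q=\sum_{\beta\in Q}L_\beta,\qquad E_Q=L_Q^\perp .$$
Any choice of rows $h_\beta\in L_\beta$ gives $c\in C_H$. We show that a generic choice obeys $\delta$.

*Step 1: $d_s(E_Q)\ge\delta_s(Q)$ for all $s$ and $Q$.* For $Q=\emptyset$ this is (P1), because $E_\emptyset=\mathbb F^m=D_\emptyset$.

Let $Q\neq\emptyset$. The map $h\mapsto hc$ has image $\overline W$, and $L_\beta$ is the preimage of $U_\beta\cap\overline W$. So $L_Q$ is the preimage of $U_Q^W$, and
$$E_Q=\{cv^T:v\in(U_Q^W)^\perp\}.$$
Let $E\subseteq E_Q$ have dimension $s$ and support $T$. Let $K$ be the $\mathbb F_q$-span of the rows of $c$ with index outside $T$. The space
$$V=\{v\in(U_Q^W)^\perp:cv^T\in E\}$$
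has dimension $s+\dim\overline W^\perp$ and is orthogonal to $\overline K+U_Q^W$. Hence $\rho(W,K,Q)\ge s$, and in particular $K\ne W$. Every row outside $K$ has its index in $T$. Admissibility and (P2) now give $|T|\ge\Delta(W,K)\ge\delta_s(Q)$.

*Step 2: choice of $H$.* For $P\subseteq\Omega$ and a set $T$ of positions, let $H_{P,T}$ be the corresponding submatrix. By (4), its largest rank over all choices $h_\beta\in L_\beta$ is
$$\min_{Q\subseteq P}\big(\dim L_Q|_T+|P\setminus Q|\big),$$
where $|_T$ denotes projection onto $T$. This rank is attained wherever a certain minor, a nonzero polynomial on $\prod_\beta L_\beta$, does not vanish. There are finitely many pairs $(P,T)$ and $\mathbb F$ is infinite. So a single $H$ attains all these ranks.

Write $E[T]$ for the subcode of a code $E$ supported in $T$. Since $\dim E_Q[T]=|T|-\dim L_Q|_T$, this $H$ satisfies
$$\dim D_P(H)[T]=|T|-\operatorname{rank}H_{P,T}=\max_{Q\subseteq P}\big(\dim E_Q[T]-|P\setminus Q|\big).$$
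Suppose $D_P(H)$ has an $r$-dimensional subcode with support $T$. Then some $Q$ has $s:=\dim E_Q[T]\ge r+|P\setminus Q|$. Step 1 and (P2) give $|T|\ge\delta_s(Q)\ge\delta_r(P)$. Thus $H$ obeys $\delta$. ∎

*Remark.* The product of the chosen minors has degree at most $4^m$ in each variable. If $\Omega\subseteq\mathbb F_q$ and $q>4^m$, we can therefore choose $H$ over $\mathbb F_q$. Then $d^*$ is the exact distance of a matrix-product code with the same length, dimension and constituents as $C$.

## 4. Explicit forms and domination

**Proof of Theorem 2(a).** By Theorem 1 it suffices to bound the weight of a nonzero $c\in C_H$, where $H$ obeys $\delta$. Note that $W_0\supseteq W_1\supseteq\dots\supseteq W_s$. If all rows of $c$ lie in $W_s$, then $\operatorname{wt}(c)\ge d(W_s)$.

Otherwise, let $i$ be least such that some row lies outside $W_i$. All rows lie in $W_{i-1}$, so $h_\beta c\in U_\beta\cap\overline{W_{i-1}}$ for every $\beta$. Hence $cv^T\in D_{P_i}(H)$ for all $v\in S_i^\perp$.

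Let $T$ index the rows outside $S_i$. Each of these rows has weight at least $w_i$. The words $cv^T$ with $v\in S_i^\perp$ are supported in $T$ and are not all zero, so $|T|\ge\delta_1(P_i)$. Choose $T_0\subsetneq T$ of size $\delta_1(P_i)-1$. It remains to show that the rows indexed by $T\setminus T_0$ have total weight at least $e_i$.

If $v\in S_i^\perp$ is orthogonal to these rows, then $cv^T$ has weight less than $\delta_1(P_i)$, so it is zero. Thus these rows, together with $S_i$, span a space containing every row of $c$. Since $H$ is invertible, some $h_\beta c$ lies outside $S_i$. Some linear combination of these rows therefore lies in
$$h_\beta c+S_i\subseteq U_{P_i\cup\{\beta\}}^{W_{i-1}}\setminus S_i .$$
Its weight is at least $e_i$, and at most the total weight of these rows. ∎

**Proof of Theorem 2(b).** Let $c$ be admissible with row space $W$. Put $k=k(W)$ and $P=\{\beta:U_\beta\cap\overline W=0\}$. Then $|P|=m-k$ and $\rho(W,K,P)=\dim(W/K)$. Since $\Delta(W,0)$ is finite, $\dim W\le k$. Also, at least $\frac mk\dim(W/K)$ rows lie outside any subspace $K\subseteq W$.

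Let $K_j$ be the span of the vectors of $W$ of weight at most $j$. A row outside $K_j$ has weight greater than $j$, so
$$\operatorname{wt}(c)\ge\sum_{j\ge0}\#\{\text{rows outside }K_j\}\ge\frac mk\sum_{j\ge0}\dim(W/K_j).$$
Build a basis of $W$ by extending a basis of $K_{j-1}$ to one of $K_j$ with vectors of weight $j$, for $j=1,\dots,\ell$. Its total weight is $\sum_{j\ge0}\dim(W/K_j)$. So this sum is at least $b(W)$. ∎

**Proof of Corollary 3.** In Theorem 2(a) we have $W_i\subseteq\bigcap_{j\le i}\mathbb C_{P_j}$ and $t_i\ge d_{P_i}d(W_{i-1})$. So $d^*$ dominates (2), which includes (1).

Next, $d_L\le d_S$. Let $P$ be the zero set of $\widehat C$. Then $v\perp U_P$, so $\mathbb C_P=0$, because the entries of $v$ are independent over $\mathbb F_q$. Also $U_\Omega=\overline B$, so $\mathbb C_\Omega=B$. With $P_1=\Omega$ and $P_2=P$, the right side of (2) equals $d_L$.

Finally, let $0\ne c\in C_H$ have $N$ nonzero columns, and put $P=\{\beta:d(U_\beta)>N\}$. Each $h_\beta c$ has weight at most $N$, so it vanishes for $\beta\in P$. All columns of $c$ thus lie in $D_P(H)$, and $\operatorname{wt}(c)\ge N\,d(D_P)\ge d_J$. ∎

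The comparisons below need upper estimates for the earlier bounds.

**Lemma 6.** *If every $U_\beta$ is nonzero, then $d_J\le\ell$. For every QT code and every nonzero $u\in\mathbb F_q^\ell$,*
$$d_L\le d_S\le\operatorname{wt}(u)\cdot\max\{d(D_P):u\notin U_P\}.$$

*Proof.* For the first claim take $N=\ell$. For the second, consider an instance of (2). If $u$ lies in every $\mathbb C_{P_i}$, the last term is at most $\operatorname{wt}(u)$. Otherwise let $i$ be least with $u\notin\mathbb C_{P_i}$. The $i$-th term is then at most $d(D_{P_i})\operatorname{wt}(u)$. ∎

## 5. Proof of Theorem 4

Put $\kappa=\lfloor R\ell\rfloor$. For each Frobenius orbit $O\subseteq\Omega$, of size $e$ say, the constituent is a uniform $\kappa$-dimensional subspace of $\mathbb F_{q^e}^\ell$. Different orbits are independent. The constituent contains a given nonzero vector with probability
$$p_O=\frac{q^{e\kappa}-1}{q^{e\ell}-1},\qquad q^{e(\kappa-\ell-1)}\le p_O\le q^{e(\kappa-\ell)}.$$
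For fixed $\theta\in(0,1-1/q)$ write $\eta=\operatorname{ent}_q(\theta)$. A Hamming ball of radius $\theta N$ in $\mathbb F_q^N$ has at most $q^{N\eta}$ points, and at least $q^{N\eta}N^{-O(1)}$ as $N\to\infty$.

**Lower bound on $d^*$.** Let $\theta<\theta_R$ and suppose $d^*\le\theta n$. By Theorem 2(b), there are a nonempty union of orbits $A$, of size $k$, and a subspace $W$ such that
$$\dim W\le k,\qquad b(W)\le\theta k\ell,\qquad U_\beta\cap\overline W\ne0\ \text{ for all }\beta\in A .$$
The first two conditions make $W$ the row space of a $k\times\ell$ matrix of weight at most $\theta k\ell$. So there are at most $q^{k\ell\eta}$ choices of $W$.

Both $U_\beta$ and $\overline W$ are defined over $\mathbb F_q(\beta)$. For fixed $W$, the third condition therefore holds on an orbit of size $e$ with probability at most $q^{e\dim W}p_O\le q^{e(m+\kappa-\ell)}$. Hence
$$\Pr[d^*\le\theta n]\le\sum_{k\ge1}\binom mk x^k=(1+x)^m-1,\qquad x=q^{\ell\eta+m+\kappa-\ell}.$$
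Since $\eta<1-R$ and $m=o(\ell)$, the number $x$ is exponentially small in $\ell$. The probability tends to $0$.

**Upper bound on $d(C)$.** This is a second moment argument. For quasi-abelian codes over a fixed group the threshold is due to Fan and Lin [14], and counting by information sets is also used in [15].

Let $\theta>\theta_R$, and let $\mathcal B$ be the set of matrices of weight at most $\theta n$. We first note:

$(\ast)$ For $A\subseteq\Omega$, at most $m\,q^{(m-|A|)\ell\eta}$ matrices $c\in\mathcal B$ have prescribed values $f_\beta c$ for all $\beta\in A$.

Indeed, by averaging, some window of $m-|A|$ cyclically consecutive rows has weight at most $\theta(m-|A|)\ell$. The window is an information set of $D_A$, so its rows and the prescribed values determine $c$.

Let $\mathcal B'$ consist of those $c\in\mathcal B$ with $f_\beta c\ne0$ for all $\beta$. By $(\ast)$, $|\mathcal B\setminus\mathcal B'|\le m^2q^{(m-1)\ell\eta}$, so $|\mathcal B'|\ge q^{n\eta}n^{-O(1)}$. Each member of $\mathcal B'$ lies in $C$ with probability $p=\prod_Op_O$. Put $X=|C\cap\mathcal B'|$.

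For $c,c'\in\mathcal B'$, let $A$ be the set of $\beta$ for which $f_\beta c$ and $f_\beta c'$ are proportional. It is a union of orbits. Given that a constituent contains one nonzero vector, it contains a linearly independent one with probability $(q^{e\kappa}-q^e)/(q^{e\ell}-q^e)\le p_O$. So
$$\Pr[c'\in C\mid c\in C]\le\prod_{O\not\subseteq A}p_O\le p\,q^{|A|(\ell-\kappa+1)}.$$
Given $c$ and $A$, there are at most $q^{|A|}$ choices for the proportionality factors. By $(\ast)$,
$$\frac{\mathbb E X^2}{(\mathbb EX)^2}\le1+\frac{m\,q^{n\eta}}{|\mathcal B'|}\big((1+y)^m-1\big),\qquad y=q^{\ell-\kappa+2-\ell\eta}.$$
Since $\eta>1-R$, the number $y$ is exponentially small in $\ell$, while $n\le\ell^2$ eventually. So the ratio tends to $1$, and $\Pr[d(C)\le\theta n]\ge\Pr[X>0]\to1$. Together with $d^*\le d(C)$, the two bounds prove both limits.

**The earlier bounds.** Lemma 6 gives $d_J\le\ell=n/m$. Let $m>1/R$. The space $U_\Omega$ is defined over $\mathbb F_q$. If it is proper, some nonzero vector of $\mathbb F_q^\ell$ is orthogonal to every $U_\beta$. This has probability at most $q^{\ell-m\kappa}\to0$. Otherwise $U_\Omega$ contains a unit vector $u$. Since $d(D_P)\le m$ for $P\ne\Omega$, Lemma 6 gives $d_S\le m$. ∎

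## 6. Proof of Theorem 5

**(a)** The number of pairs $(W,K)$ is bounded in terms of $q$ and $\ell$. In the definition of $\Delta(W,K)$, put $S=\overline K+U_P^W$ and enlarge $P$ to $\{\beta:U_\beta\cap\overline W\subseteq S\}$. This leaves $\rho$ unchanged and, by (P2), does not decrease $\delta_\rho(P)$. Each such $S\ne\overline W$ is the sum of $\overline K$ and at most $\ell-1$ of the spaces $U_\beta\cap\overline W$. So only $O(m^{\ell-1})$ sets $P$ need to be examined. The linear algebra takes place in the splitting field of $x^m-\lambda$, which has degree at most $m$ over $\mathbb F_q$. The BCH profile can be evaluated by listing the $O(m^3)$ consecutive sets.

Let $n_u$ count the rows equal to $u$. Then $d^*$ is the minimum, over $W\neq0$, of the following program in nonnegative integers:
$$\text{minimize }\sum_{u\in W}n_u\operatorname{wt}(u)\quad\text{subject to}\quad\sum_{u\in W}n_u=m,\quad\sum_{u\in W\setminus K}n_u\ge\Delta(W,K)\ \ (K\subsetneq W).\tag{5}$$
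The constraints force the rows to span $W$, since $\Delta\ge1$. There are at most $q^\ell$ variables, each at most $m$, so even enumeration takes polynomial time.

**A construction for (b) and (c).** Let $\lambda=1$ and $m>\binom\ell2$. Let $a_1=(1,\dots,1)$, and let $a_j$ be the $j$-th unit vector for $2\le j\le\ell$. Let $F_i$ be the $\mathbb F_q$-span of $a_1,\dots,a_i$, with $F_0=0$. Given $\tau:\Omega\to\{1,\dots,\ell\}$ with $\tau(\beta^q)=\tau(\beta)$, let $U_\beta$ be spanned by
$$u_\beta=\sum_{j=1}^{\tau(\beta)}\beta^{j-1}a_j .$$
This defines a one-generator quasi-cyclic $[m\ell,m]$ code.

*The earlier bounds are small.* If $P$ contains $i$ elements with $\tau=i$, then $U_P\supseteq\overline{F_i}\ni a_1$, by the Vandermonde determinant. So $a_1\notin U_P$ forces $|P|\le\binom\ell2$. Lemma 6 and the Singleton bound give
$$d_L\le d_S\le\ell\Big(\binom\ell2+1\Big),\qquad d_J\le\ell .$$
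Let $g$ be the generator with $f_\beta g=u_\beta$. The first entry of $u_\beta$ is $1$, and for $j\ge2$ the $j$-th entry is $1$ or $1+\beta^{j-1}$. So column $j$ of $g$ generates a cyclic code with at most $j-1$ zeros, and hence with distance at most $j$. Thus $d_{\rm col}\le\binom{\ell+1}2$, and for $\ell=2$ the block-support bound is at most $3$. This proves all the stated upper bounds.

*The new bound is large.* Let $c$ be admissible with row space $W$, and let $i$ be least with $W\subseteq F_i$. Put $P=\{\beta:\tau(\beta)\ne i\}$ and $K=W\cap F_{i-1}$. If $\tau(\beta)<i$, then $U_\beta\subseteq\overline{F_{i-1}}$. If $\tau(\beta)>i$, then $U_\beta\cap\overline W=0$. So $\overline K+U_P^W\subseteq\overline{F_{i-1}}$, and $\rho(W,K,P)\ge1$. Therefore
$$c\text{ has at least }\delta_1(\{\tau\ne i\})\text{ nonzero rows.}\tag{6}$$

**(b)** Let $\xi$ generate $\Omega=\mathbb F_{q^r}^*$ and put $L=\lfloor r/\ell\rfloor$. The hypothesis gives $r\ge L+\ell+2$ and $m>\binom\ell2$. Write each exponent $0\le z<m$ with $r$ digits in base $q$, read cyclically. For $1\le i\le\ell$, let $A_i$ consist of the $\xi^z$ for which $z$ has a maximal run of exactly $L+i$ zeros.

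Frobenius rotates the digits, so it preserves each $A_i$. No element lies in every $A_i$, because $\sum_{i=1}^\ell(L+i)>r$. Let $\tau(\beta)$ be the least $i$ with $\beta\notin A_i$. Then $A_i\subseteq\{\tau\ne i\}$.

The exponents with leading digits $1\,0^{L+i}\,1$ give $q^{r-L-i-2}$ consecutive elements of $A_i$. By (6),
$$d^*>q^{r-L-\ell-2}\ge q^{-\ell-2}m^{1-1/\ell}.$$

**(c)** Let $\xi\in\mathbb F_q$ have order $m$. Put $\tau=2$ on $\xi,\dots,\xi^t$, and $\tau=1$ on the other $2t+1$ roots, which are also consecutive. If $i=2$, then (6) gives $2t+2$ nonzero rows. If $i=1$, it gives $t+1$ nonzero rows, each of weight $2$. So $d^*\ge2t+2$.

The Reed–Solomon code with zeros $\xi,\dots,\xi^t$ has a word $x$ of weight $t+1$. The matrix with both columns equal to $x$ lies in $C$. Hence $d(C)=d^*=2t+2$. ∎

## 7. Example: the extended Golay code

Let $G$ and $G'$ be binary $[8,4,4]$ codes with $G\cap G'=\{0,\mathbf 1\}$. In Turyn's description [16, Ch. 18], the Golay code consists of the $3\times8$ matrices with rows $x+y$, $x+z$, $x+y+z$, where $x\in G$ and $y,z\in G'$. It is quasi-cyclic with $\Omega=\{1,\omega,\omega^2\}$, $U_1=\overline G$ and $U_\omega=U_{\omega^2}=\overline{G'}$.

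Here $d_J=4$. The code $G+G'$ is the even-weight code, so Lemma 6 with $\operatorname{wt}(u)=2$ gives $d_L\le d_S\le6$. We show that the BCH profile gives $d^*=8$, the true distance.

Let $c$ be admissible with row space $W$, and put $A=W\cap G$ and $A'=W\cap G'$. Admissibility gives three facts.

1. From $P=\Omega$: $W=A+A'$. In particular, all rows have even weight.
2. From $P=\{1\}$: every proper subspace of $W$ containing $A$ misses at least two rows.
3. From $P=\{\omega,\omega^2\}$: if $W\ne A'$, then $\dim(W/A')=1$ and all three rows lie outside $A'$.

Suppose $\operatorname{wt}(c)\le6$. Then $\mathbf 1\notin W$, so $W=A\oplus A'$, and all nonzero vectors of $A$ and $A'$ have weight $4$. If $A=0$, fact 2 gives weight at least $8$. So by fact 3, $A=\{0,x\}$ and the rows are $x+y_1,x+y_2,x+y_3$ with $y_j\in A'$. Each row has weight $2$, so each $y_j\ne0$.

If two of the $y_j$ equal the same vector $y$, fact 2 forces $W=\operatorname{span}\{x,y\}$. Then all three rows are equal, which contradicts $\dim W=2$. So the $y_j$ are distinct. As $\dim A'\le2$, they sum to zero, and the rows sum to $x$. Any two rows differ in four places, so their supports are disjoint. Then $\operatorname{wt}(x)=6$, a contradiction.

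## 8. Scope

The optimality in Theorem 1 is relative to the stated input. I do not claim that $d^*$ dominates $d_{\rm col}$ or the bounds of [8–10] on every code. Both $d_{\rm col}$ and the block-support bound come from further conditions on the column weights of a codeword. Column weights are linear in the variables of (5), so these conditions can be added to that program, and the resulting bound dominates those two as well.

Theorem 4 concerns tightness, not running time. For unbounded $\ell$, evaluating $d^*$, like evaluating $d_S$ or $d_J$, includes the general minimum distance problem as the case $m=1$.

## References

1. M. F. Ezerman, J. M. Lampos, S. Ling, B. Özkaya, J. Tharnnukhroh, A comparison of distance bounds for quasi-twisted codes, *IEEE Trans. Inf. Theory* 67 (2021); arXiv:2012.10081.
2. P. Semenov, P. Trifonov, Spectral method for quasi-cyclic code analysis, *IEEE Commun. Lett.* 16 (2012).
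3. A. Zeh, S. Ling, Decoding of quasi-cyclic codes up to a new lower bound on the minimum distance, *Proc. ISIT* 2014.
4. G. Luo, M. F. Ezerman, S. Ling, B. Özkaya, Improved spectral bound for quasi-cyclic codes, *IEEE Trans. Inf. Theory* 70 (2024); arXiv:2311.08156.
5. B. Özkaya, Generalized spectral bound for quasi-twisted codes, arXiv:2511.10066 (2025).
6. J. M. Jensen, The concatenated structure of cyclic and abelian codes, *IEEE Trans. Inf. Theory* 31 (1985).
7. K. Lally, Quasicyclic codes of index $\ell$ over $\mathbb F_q$ viewed as $\mathbb F_q[x]$-submodules of $\mathbb F_{q^\ell}[x]/\langle x^m-1\rangle$, *Proc. AAECC* 2003.
8. C. Güneri, F. Özbudak, A bound on the minimum distance of quasi-cyclic codes, *SIAM J. Discrete Math.* 26 (2012).
9. F. Özbudak, B. Özkaya, New distance bounds for quasi-cyclic codes, *Des. Codes Cryptogr.* 92 (2024).
10. K. Abdukhalikov, D. Ho, R. M. Shat, New distance bounds for one-generator quasi-cyclic codes with applications to Hermitian LCD codes and entanglement-assisted quantum codes, arXiv:2609.31300 (2026).
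11. V. K. Wei, Generalized Hamming weights for linear codes, *IEEE Trans. Inf. Theory* 37 (1991).
12. R. Rado, A theorem on independence relations, *Quart. J. Math.* 13 (1942).
13. H. Perfect, A generalization of Rado's theorem on independent transversals, *Proc. Cambridge Philos. Soc.* 66 (1969).
14. Y. Fan, L. Lin, Thresholds of random quasi-abelian codes, *IEEE Trans. Inf. Theory* 61 (2015).
15. L. M. J. Bazzi, S. K. Mitter, Some randomized code constructions from group actions, *IEEE Trans. Inf. Theory* 52 (2006).
16. F. J. MacWilliams, N. J. A. Sloane, *The Theory of Error-Correcting Codes*, North-Holland, 1977.
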